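\documentclass[a4paper,conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Zc}{Z_{\mathrm{corr}}}
\newcommand{\Zb}{Z_{\mathrm{Bethe}}}
\newcommand{\Zcut}{Z_{\mathrm{cut}}}

\begin{document}

\title{Zeros of the Loop Series for Cycle LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Macris and Vuffray that the Bethe formula
for the conditional entropy of cycle LDPC codes on a very noisy binary symmetric
channel is asymptotically exact. We treat the loop series as a polynomial and show
that it has no zeros near $[0,1)$. No polymer expansion, expander property or
enumeration of large subgraphs is needed. For check degree $d$ the proof covers all
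flip probabilities $1/d<p\le 1/2$, and it extends to any $p>0$ at which Belief
Propagation has a fixed point.
\end{abstract}

\section{Introduction}

The loop series of Chertkov and Chernyak \cite{CC} writes the ratio $\Zc$ between a
partition function and its Bethe approximation as a sum over subgraphs without
leaves. A random regular graph has few small subgraphs of this kind, but it has
exponentially many large ones. So it is not evident that $\ln\Zc$ is negligible
compared with the size of the graph.

For Low-Density-Parity-Check (LDPC) codes, this is the question of whether the Bethe
formula gives the conditional entropy. Macris and Vuffray \cite[Prop.~IV.1]{MV}
answered it for cycle codes on the binary symmetric channel (BSC), for $p$ close
enough to $1/2$ and assuming that Belief Propagation (BP) has a fixed point. They
estimate the weight of each loop. Loops on fewer than half of the nodes are summed
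by a polymer expansion, which converges because the graph is an expander. The others
are handled by McKay's bound on subgraph probabilities and the maximization of an
exponent. Their later paper \cite{MV2} applies this method to odd bit degrees
$l\ge3$.

We prove their theorem without estimating any loop weight, and obtain somewhat more:
\emph{for check degree $d\ge3$ and $1/d<p\le1/2$ a fixed point always exists, and
the Bethe formula is asymptotically exact uniformly in the channel output}. We give
each edge of a loop an extra factor $z$. The resulting polynomial has no zeros near
$[0,1)$, and once the short cycles are removed it equals $1$ to high order at $z=0$.
Its logarithm is therefore negligible at any fixed $z\in(0,1)$. Taking $z$ slightly
below $1$ amounts to cutting a few random edges, and we repair these cuts by flipping
bits inside a small connected subgraph.

The tools are classical. The use of zero-free regions goes back to Yang and Lee
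\cite{YL}; see \cite{Barvinok,Regts} for their combination with Taylor coefficients.
We locate the zeros by Asano's contraction \cite{Asano}, which was applied to even
subgraphs in \cite{Ruelle,GLLZ}. Closest in method is the work of Bencs, Borb\'enyi
and Csikv\'ari \cite{BBC1,BBC2}, who apply a Lee--Yang theorem to gauge-transformed
subgraph sums for the random cluster model and for Eulerian orientations. In
\cite{BBC2} the point $z=1$ is reached because all coefficients are non-negative.
Our loop weights have both signs, and the repair argument takes the place of that
step. It uses $T$-joins \cite{EJ} and the usual way of connecting a dominating set.
For permanents, Dong and Jain \cite{DJ} recently bounded the Bethe error in terms of
the girth by an entropy argument.

\section{Loop representation}\label{loop}

Let $\Gamma=(V,E)$ be a $d$-regular graph on $n$ nodes, with $d\ge3$ fixed. A vertex
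model has a spin $\sigma_{ab}=\pm1$ on each edge and a function $f_a\ge0$,
$f_a\not\equiv0$, of the spins $\sigma_{\partial a}$ around each node. Its partition
function is $Z_\Gamma=\sum_{\vec\sigma}\prod_af_a(\sigma_{\partial a})$. Given real
messages $\vec\eta=(\eta_{a\to b})$, put
$\lambda_{ab}=\eta_{a\to b}+\eta_{b\to a}$ and
\[
p_a(\sigma_{\partial a})=\frac1{Z_a}f_a(\sigma_{\partial a})
\prod_{b\in\partial a}e^{\eta_{b\to a}\sigma_{ab}},
\]
where $Z_a$ makes $p_a$ a probability distribution. As in \cite{MV},
\begin{equation}\label{bethe}
\Zb=\frac{\prod_{a\in V}Z_a}{\prod_{ab\in E}2\cosh\lambda_{ab}},
\qquad \Zc=\frac{Z_\Gamma}{\Zb}.
\end{equation}
The BP fixed point equations are\footnote{These are the stationarity conditions of
$\Zb$. The $\tanh$ on the left is missing in the printed equation (5) of \cite{MV}.}
\begin{equation}\label{bp}
\tanh\eta_{a\to c}=
\frac{\sum_{\sigma_{\partial a}}\sigma_{ac}\,f_a
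\prod_{b\in\partial a\setminus c}e^{\eta_{b\to a}\sigma_{ab}}}
{\sum_{\sigma_{\partial a}}f_a
\prod_{b\in\partial a\setminus c}e^{\eta_{b\to a}\sigma_{ab}}}.
\end{equation}
They say that the marginal of $\sigma_{ac}$ under $p_a$ is proportional to
$e^{\lambda_{ac}\sigma_{ac}}$.

Following \cite{CC}, we now give each \emph{half-edge} its own spin, so that
$\sigma_{ab}$ belongs to $a$ and $\sigma_{ba}$ to $b$. An edge is \emph{broken} if
its two spins differ. Let $\langle\cdot\rangle$ be the average under the product
measure $\prod_ap_a$, and put $\xi_{ab}=\sigma_{ab}e^{-\lambda_{ab}\sigma_{ab}}$.
Then
\begin{equation}\label{edge}
1+\xi_{ab}\xi_{ba}=
\begin{cases}
0&\text{if $ab$ is broken},\\
1+e^{-2\lambda_{ab}\sigma_{ab}}&\text{otherwise}.
\end{cases}
\end{equation}
For a set $A\subset E$ of \emph{cut} edges define
\begin{equation}\label{cut}
\Zcut(A)=\Bigl\langle\prod_{ab\in E\setminus A}(1+\xi_{ab}\xi_{ba})\Bigr\rangle .
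\end{equation}
The second value in \eqref{edge} equals
$2e^{-\lambda_{ab}\sigma_{ab}}\cosh\lambda_{ab}$, and its exponential cancels the
messages in $p_ap_b$. Hence $\Zcut(\emptyset)=\Zc$.

Let $S\subset E$ be such that $\Gamma\setminus S$ has no cycle of length at most
$\ell$. We study the polynomial
\begin{equation}\label{poly}
P(z)=\Bigl\langle\prod_{ab\in E\setminus S}(1+z\,\xi_{ab}\xi_{ba})\Bigr\rangle ,
\end{equation}
which can be expanded in two ways. The first is the loop series
\[
P(z)=\sum_{g\subset E\setminus S}z^{|g|}\prod_{a\in V}
\Bigl\langle\prod_{b:\,ab\in g}\xi_{ab}\Bigr\rangle .
\]
At a BP fixed point $\langle\xi_{ab}\rangle=0$, so a subgraph $g$ with a leaf
contributes nothing. If $1\le|g|\le\ell$ then $g$ is a forest and has a leaf. Thus
\begin{equation}\label{flat}
P(z)=1+O(z^{\ell+1})\quad\text{at a BP fixed point}.
\end{equation}
For the second, let $0<t<1$ and write each factor as
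$t(1+\xi_{ab}\xi_{ba})+(1-t)$. This gives, for arbitrary messages,
\begin{equation}\label{mix}
P(t)=\mathbb{E}_B[\Zcut(S\cup B)],
\end{equation}
where $B$ contains each edge of $E\setminus S$ independently with probability $1-t$.

\section{Asano contraction}\label{zeros}

We recall two classical facts, with their proofs. Call a polynomial \emph{stable} if
it does not vanish when all its variables lie in the closed unit disc $\mathbb{D}$.
To a weight $w:\{\pm1\}^2\to\mathbb{C}$ associate
\[
Q_w(x,y)=\sum_{s,s'=\pm1}w(s,s')(1+xs)(1+ys').
\]

\begin{proposition}\label{asano}
(i) If $w>0$ then $Q_w$ is stable.
(ii) If each edge has a weight $w_{ab}$ with $Q_{w_{ab}}$ stable, then
\begin{equation}\label{parity}
\sum_{\vec\sigma}\prod_{a\in V}\Bigl(1+\prod_{b\in\partial a}\sigma_{ab}\Bigr)
\prod_{ab\in E}w_{ab}(\sigma_{ab},\sigma_{ba})\ne0,
\end{equation}
where the sum is over all half-edge spins.
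\end{proposition}

\begin{IEEEproof}
(i) Put $q_\pm=\sum_{s'}w(\pm1,s')(1+ys')$, so that $Q_w=(q_++q_-)+x(q_+-q_-)$. The
number $\mathrm{Re}(q_+\overline{q_-})$ is a combination of $|1+y|^2$, $|1-y|^2$ and
$1-|y|^2$ with positive coefficients. It is therefore positive for $y\in\mathbb{D}$,
which means $|q_++q_-|>|q_+-q_-|$.

(ii) Suppose $\alpha+\beta x+\gamma y+\delta xy$ is stable, where the coefficients
are polynomials in other variables. Fix those variables in $\mathbb{D}$. Then
$\alpha\ne0$, and if $\delta\ne0$ then $\alpha/\delta$ is the product of the roots of
$\alpha+(\beta+\gamma)x+\delta x^2$, both of which lie outside $\mathbb{D}$. So
$|\alpha|>|\delta|$, and the \emph{contraction} $\alpha+\delta x$ is stable.

Contraction is linear and sends $(1+xs)(1+ys')$ to $1+xss'$. Start from the stable
polynomial $\prod_{ab}Q_{w_{ab}}(x_{ab},x_{ba})$, and at each node $a$ contract the
$d$ variables $x_{ab}$, two at a time, into one variable $x_a$. We obtain the stable
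polynomial
\[
\sum_{\vec\sigma}\prod_{a\in V}\Bigl(1+x_a\prod_{b\in\partial a}\sigma_{ab}\Bigr)
\prod_{ab\in E}w_{ab}(\sigma_{ab},\sigma_{ba}).
\]
Now set all $x_a=1$.
\end{IEEEproof}

\begin{lemma}\label{montel}
Let $\Omega\subset\mathbb{C}$ be open and connected, with $0,t\in\Omega$, and let
$M,\delta>0$. For $\ell$ large enough, every analytic $v$ on $\Omega$ with
$|v|\le M$ and $v(z)=O(z^{\ell+1})$ satisfies $|v(t)|\le\delta$.
\end{lemma}

\begin{IEEEproof}
By Montel's theorem, counterexamples with $\ell\to\infty$ would have a locally
uniformly convergent subsequence. Its limit would vanish to all orders at $0$ and be
non-zero at $t$.
\end{IEEEproof}

\section{Cycle LDPC codes over the BSC}\label{codes}

The cycle code of $\Gamma$ has a bit on each edge and a parity check at each node.
Its posterior distribution is the vertex model
\begin{equation}\label{model}
f_a(\sigma_{\partial a})=\frac12\Bigl(1+\prod_{b\in\partial a}\sigma_{ab}\Bigr)
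\prod_{b\in\partial a}e^{\frac12h_{ab}\sigma_{ab}},
\end{equation}
where the fields $h_{ab}=h_{ba}$ are the half-log-likelihoods. We allow any fields
with $|h_{ab}|\le h$. If the all-plus word is sent over the $\mathrm{BSC}(p)$, they
are independent, equal to $h=\frac12\ln\frac{1-p}p$ with probability $1-p$ and to
$-h$ otherwise. Averaging minus the logarithm of the posterior probability of that
word gives
\begin{equation}\label{entropy}
\frac1nH(\vec X|\vec Y)=\mathbb{E}_{\vec h}\Bigl[\frac1n\ln Z_\Gamma\Bigr]
-\frac d2(1-2p)h .
\end{equation}
Below, $\mathbb{E}$ is the average over a uniformly random $d$-regular graph $\Gamma$.

\begin{proposition}\label{main}
Let $h<\frac12\ln(d-1)$. The BP equations have a fixed point for every $\Gamma$ and
all fields with $|h_{ab}|\le h$, and
\begin{equation}\label{limit}
\lim_{n\to\infty}\mathbb{E}\Bigl[\sup_{\vec h,\vec\eta}
\frac1n\bigl|\ln\Zc(\vec\eta)\bigr|\Bigr]=0,
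\end{equation}
where the supremum is over all such fields and all their fixed points.
\end{proposition}

This contains \cite[Prop.~IV.1]{MV}. By \eqref{bethe}, \emph{for $1/d<p\le1/2$ one
may replace $Z_\Gamma$ by $\Zb$ in the conditional entropy \eqref{entropy}, with an
error that tends to zero in mean}.

The proof rests on three lemmas.

\begin{lemma}\label{bounded}
If $h<\frac12\ln(d-1)$, a fixed point exists, and all fixed points are bounded by a
constant depending only on $d,h$.
\end{lemma}

\begin{IEEEproof}
In terms of $\zeta_{a\to b}=\eta_{a\to b}+h_{ab}/2$, equation \eqref{bp} reads
\[
\zeta_{a\to c}=h_{ac}+\operatorname{artanh}
\prod_{b\in\partial a\setminus c}\tanh\zeta_{b\to a}.
\]
If $\max|\zeta_{b\to a}|\le m$, the right side has modulus at most
$\phi(m)=h+\operatorname{artanh}((\tanh m)^{d-1})$. As $m\to\infty$ we have
$1-\tanh m\sim2e^{-2m}$, so $\phi(m)-m\to h-\frac12\ln(d-1)<0$. Choose $m_0$ with
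$\phi(m)<m$ for all $m\ge m_0$. Then every fixed point lies in the cube
$\max|\zeta_{b\to a}|\le m_0$. The BP map sends this cube into itself, so it has a
fixed point by Brouwer's theorem.
\end{IEEEproof}

In the next two lemmas the fields and messages are any numbers in $[-L,L]$. The BP
equations are not assumed.

\begin{lemma}\label{root}
Let $0<t<1$. There are a convex open set $\Omega\supset[0,t]$ in $\mathbb{C}$ and a
constant $M$, depending only on $d,L,t$, such that $P=u^n$ for an analytic function
$u$ on $\Omega$ with $u(0)=1$ and $|u|\le M$.
\end{lemma}

\begin{IEEEproof}
Put $z_{ab}=0$ on $S$ and $z_{ab}=z$ elsewhere. Up to a positive factor, $P(z)$ is
the sum \eqref{parity} with
\[
w_{ab}=e^{\zeta_{b\to a}\sigma_{ab}+\zeta_{a\to b}\sigma_{ba}}
(1+z_{ab}\,\xi_{ab}\xi_{ba}).
\]
For all edges and all graphs, $Q_{w_{ab}}(x,y)$ is the same continuous function of
$(z_{ab},x,y,h_{ab},\eta_{a\to b},\eta_{b\to a})$. If $z_{ab}\in[0,t]$ then
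$w_{ab}>0$, since $\xi_{ab}\xi_{ba}\ge-1$. By Proposition \ref{asano}(i), this
function has no zero on the compact set $[0,t]\times\mathbb{D}^2\times[-L,L]^3$.
Hence, for some $\rho\in(0,1)$, it still has no zero when $[0,t]$ is replaced by its
complex $\rho$-neighborhood $\Omega$. By Proposition \ref{asano}(ii), $P$ does not
vanish on the convex set $\Omega$, so the root $u$ exists. Finally \eqref{poly} gives
$|u|\le(1+2e^{4L})^{d/2}$.
\end{IEEEproof}

\begin{lemma}\label{repair}
Let $r\ge1$ be an integer and $C=6(10L+\ln8)$. If $\Gamma\setminus A$ has no cycle
of length at most $2r$, then
\[
|\ln\Zcut(A)-\ln\Zc|\le Cr\,(|A|+2^{-r}n).
\]
\end{lemma}

\begin{IEEEproof}
Since \eqref{cut} factorizes over the components of $\Gamma$ and the bound is
additive, we may assume that $\Gamma$ is connected and $A\ne\emptyset$.

We first find a connected subgraph $T\supset A$ whose number of edges satisfies
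\begin{equation}\label{size}
|T|\le6r\,(|A|+2^{-r}n).
\end{equation}
Let $N$ be a maximal set of nodes at distance more than $2r$ from each other and from
the endpoints of $A$. The balls of radius $r$ around them are disjoint and avoid $A$.
In each ball the $d(d-1)^{r-1}\ge2^r$ non-backtracking walks of length $r$ from the
center end at distinct nodes, so $|N|\le2^{-r}n$. Start with the subgraph $T$ made of
the edges $A$ and the nodes $N$. By maximality, every node is within distance $2r$ of
$T$. While $T$ is disconnected, label each node of $\Gamma$ by a nearest component of
$T$. Some two adjacent nodes have different labels, so two components are joined by a
path of at most $4r+1$ edges, which we add to $T$. This stops after fewer than
$|A|+|N|$ steps, and \eqref{size} follows.

Now take a configuration with non-zero weight in $\Zcut(A)$. It satisfies all checks,
and its broken edges lie in $A$. Their number is even, because the product of all
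spins is $+1$. Pair them up. For each pair in turn, flip the half-edge spins along a
path in $T$ from the midpoint of one edge to the midpoint of the other. This flips
zero or two spins at each node, repairs the two edges, and changes the status of no
other edge. We end with a configuration that contributes to $\Zcut(\emptyset)$.

Only the $2|T|$ spins of $T$ can change, so this map is at most $4^{|T|}$-to-one.
Each changed spin alters $\prod_ap_a$ by a factor of at most $e^{3L}$, and the
non-zero values of \eqref{edge} lie in $[1,2e^{4L}]$. Therefore
\[
\Zcut(A)\le(8e^{10L})^{|T|}\,\Zcut(\emptyset).
\]
In the other direction, $0<\Zcut(\emptyset)\le(2e^{4L})^{|A|}\Zcut(A)$ directly from
\eqref{cut}. Together with \eqref{size} this proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{main}]
Fix $\epsilon>0$ and $L$, and consider any $d$-regular graph with fields and messages
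in $[-L,L]$. Choose $r$, and then $t\in(0,1)$, such that
\begin{equation}\label{choice}
Cr\,2^{-r}\le\epsilon,\qquad d(1-t)e^{Cr}\le\epsilon .
\end{equation}
The random set $B$ in \eqref{mix} satisfies
\[
\mathbb{E}_B[e^{Cr|B|}]\le\bigl(1+(1-t)e^{Cr}\bigr)^{dn/2}\le e^{\epsilon n},
\]
and so $\mathbb{E}_B[e^{-Cr|B|}]\ge e^{-\epsilon n}$ by Jensen's inequality. For
$\ell\ge2r$ we can apply Lemma \ref{repair} to $A=S\cup B$ in \eqref{mix}, which
gives
\begin{equation}\label{near}
|\ln P(t)-\ln\Zc|\le2\epsilon n+Cr|S|.
\end{equation}
At a fixed point, $u-1=O(z^{\ell+1})$ by \eqref{flat}. By Lemmas \ref{root} and
\ref{montel} there is an $\ell\ge2r$, depending only on $d,L,\epsilon$, for which
$|u(t)-1|\le1-e^{-\epsilon}$. Then $|\ln P(t)|\le\epsilon n$, and hence
\begin{equation}\label{final}
|\ln\Zc|\le3\epsilon n+Cr|S|
\end{equation}
at every fixed point with fields and messages in $[-L,L]$.

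By Lemma \ref{bounded}, one value of $L$ serves for all graphs, fields and fixed
points in \eqref{limit}. Let $S$ consist of the edges on cycles of length at most
$\ell$. For fixed $j$, the mean number of $j$-cycles in a random $d$-regular graph is
bounded in $n$: in the pairing model it tends to $(d-1)^j/2j$, and the pairing is
simple with probability bounded away from zero \cite{Bollobas}. Thus
$\mathbb{E}|S|=O(1)$. Divide \eqref{final} by $n$, take the supremum and the average,
and let $n\to\infty$ and then $\epsilon\to0$.
\end{IEEEproof}

\section{Lower noise levels}

The theorem of \cite{MV} is now proved. The restriction on $h$ served only to produce
a fixed point and to bound it. We add that the bound can be dispensed with by
comparing $\Gamma$ with its covers, whose connection with the Bethe formula was
developed by Vontobel \cite{Vontobel}.

\begin{proposition}\label{all}
The limit \eqref{limit} holds for every $h<\infty$, the supremum being over those
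fields with $|h_{ab}|\le h$ that have a real fixed point, and over all their real
fixed points.
\end{proposition}

In particular, under the existence assumption of \cite{MV}, the Bethe formula is
exact at every noise level above the MAP threshold. We make no claim about existence
for $p\le1/d$.

\begin{IEEEproof}
Take $L=h$ and choose $r,t$ by \eqref{choice}. Let $S$ again consist of the edges on
cycles of length at most $\ell$. Let $\tilde\Gamma$ be a $k$-fold cover of $\Gamma$,
to which we lift the fields, the messages and the set $S$. Form the polynomials
$P=u^n$ and $\tilde P=\tilde u^{kn}$ with $\vec\eta=0$. We claim that
\begin{equation}\label{local}
\ln\tilde P(z)=k\ln P(z)+O(z^{\ell+1}).
\end{equation}
Give each edge in \eqref{poly} its own variable. The coefficient in $\ln P$ of a
monomial with support $g$ can be computed with all variables outside $g$ set to zero.
Then $P$ factorizes over the components of $g$. So the coefficient vanishes unless
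$g$ is connected, and it depends only on the monomial and on the functions $f_a$ at
the nodes of $g$. A connected $g\subset E\setminus S$ with at most $\ell$ edges is a
tree, and has exactly $k$ lifts, all isomorphic to it. Every connected set of at most
$\ell$ edges of $\tilde\Gamma\setminus\tilde S$ is one of these lifts. This proves
\eqref{local}.

Thus $\tilde u-u=O(z^{\ell+1})$. Also $|u(t)|,|\tilde u(t)|\ge(1-t)^{d/2}$, because
each factor in \eqref{poly} is at least $1-t$. By Lemmas \ref{root} and \ref{montel},
$\ln|u(t)|$ and $\ln|\tilde u(t)|$ differ by at most $\epsilon$ for some $\ell\ge2r$
depending only on $d,h,\epsilon$. The proof of \eqref{near} did not use the BP
equations. Applying it to both graphs, we find
\begin{equation}\label{compare}
\Bigl|\frac{\ln\Zc}{n}-\frac{\ln\tilde Z_{\mathrm{corr}}}{kn}\Bigr|
\le5\epsilon+\frac{2Cr|S|}{n}.
\end{equation}
Since $\tilde Z_{\mathrm{Bethe}}=(\Zb)^k$ for all messages, the left side does not
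depend on $\vec\eta$. So \eqref{compare} also holds at any fixed point of $\Gamma$.

Keep $\Gamma$ and this fixed point, and let the girth of $\tilde\Gamma$ tend to
infinity.\footnote{Such covers exist by a standard construction. Take the node set
$V\times\{0,1\}^E$, where crossing an edge $e$ flips coordinate $e$. A cycle in this
cover projects to a closed non-backtracking walk that uses each edge an even number
of times, so the girth at least doubles. Now iterate.} The lifted messages form a
fixed point, bounded independently of the cover. Hence \eqref{final}, applied to
$\tilde\Gamma$ with that bound and with no edges removed, shows that
$\frac1{kn}\ln\tilde Z_{\mathrm{corr}}\to0$. By \eqref{compare},
$|\ln\Zc|\le5\epsilon n+2Cr|S|$, where $C,r,\ell$ depend only on $d,h,\epsilon$. We
conclude from $\mathbb{E}|S|=O(1)$ as before.
\end{IEEEproof}

\section{Conclusion}

The only property of the random graph that we used is that it has $o(n)$ cycles of
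each fixed length. The only property of the channel is that its log-likelihoods are
bounded. The results therefore hold for all such regular graphs and all such channels.
The compactness arguments give no rate of convergence, and no series for the finite
size corrections. Proposition \ref{asano} relies on each bit lying in exactly two
checks, so the proof does not cover the ensembles of \cite{MV2}.

\end{document}
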